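\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\paragraph#1{\par\medskip\noindent\textbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\re}{{\mathrm{re}}}
\newcommand{\im}{{\mathrm{im}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\newcommand{\by}{\mathbf y}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Focusing NLS with nonzero boundary conditions via the maximum principle]{Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions via the maximum principle}
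\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Biondini and Mantzavinos on the asymptotic stage of modulational instability, in both the plane wave and the modulated elliptic wave regions, with the error $O(t^{-1/2})$. The Jost solutions are compared directly with an explicit model. The quotient is unitary on the real axis, and the maximum principle then bounds it near the stationary point. This bound replaces the parabolic cylinder parametrix and the theory of singular integral equations, and no chain of contour deformations is needed. The sign structure of the genus-one phase and the elliptic formula for the modulus are obtained by elementary arguments. The rate of decay required of the initial perturbation is also made explicit.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior for large times of solutions of the focusing nonlinear Schr\"odinger (NLS) equation
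\begin{equation}\label{nls}
iq_t+q_{xx}+2\left(|q|^2-q_o^2\right)q=0,\qquad x\in\R,\quad t>0,
\end{equation}
whose initial values approach constants $q_\pm$ of common modulus $q_o>0$ exponentially fast:
\begin{equation}\label{decay}
e^{\epsilon|x|}\left(q(x,0)-q_\pm\right)\in L^1(\R^\pm),\qquad \epsilon>0.
\end{equation}

The constant background is unstable to long waves, and this problem is the basic model for what happens once the instability saturates. A wedge of modulated elliptic oscillations was predicted by Whitham theory \cite{el,kam}. After the development of the inverse scattering transform (IST) \cite{bk}, the prediction was established by Biondini and Mantzavinos \cite{bm}. They used the steepest descent method of Deift and Zhou \cite{dz} and the $g$-function mechanism \cite{dvz}, building on \cite{bv,bks}. Later work has treated discrete spectrum \cite{blm}, step-like backgrounds \cite{bls} and the edges of the wedge \cite{zgw}. All the proofs known to us follow the same scheme. A Riemann--Hilbert problem is deformed several times, a model problem is solved at the real stationary point, and the remainder is estimated through a singular integral equation.

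We replace this scheme by a single a priori bound. For real values of the spectral parameter, the Jost matrices are unitary at all $x$ and $t$. So is their quotient $E$ by the leading order model. Near the stationary point, $E$ is an analytic matrix times a bounded factor, so the maximum principle controls it by its values farther out. Cauchy's formula bounds those values by $1+Ct^{-1/2}\sup\|E\|$. Hence $E$ is bounded uniformly in $t$, and the error estimate follows. The only local construction that remains is the Airy matching at a complex branch point, which we carry out in full.

Several ingredients come from earlier work. That a priori estimates can stand in for local parametrices was shown by Piorkowski \cite{pio}; see also \cite{dzlp}. On a zero background, unitarity and the Phragm\'en--Lindel\"of principle are used in \cite{robin} to bound Jost solutions uniformly in $x$ and $t$. Here they must be coupled with the error estimate itself, because the branch cut carries no such bound. Smooth cutoffs in place of jump contours are due to McLaughlin and Miller \cite{mm,dmm}. Propagating the eigenfunctions by an entire matrix is an idea of Bilman and Miller \cite{bim}, and the Airy matching is that of \cite{dkmvz}. The phase $h$ and the theta function model are those of \cite{bv,bks,bm}. No result of \cite{bm} is used.

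Throughout, $\xi=x/t$ is fixed, $\lambda(k)=(k^2+q_o^2)^{1/2}$, and $q$ is the solution furnished by the IST, with reflection coefficient $r$ (see Section~\ref{s:ist}). The number $\epsilon_*(\xi)$ is defined in \eqref{epsstar}, and we show that it is always smaller than $q_o$.

\begin{theorem}[Plane wave region]\label{t:pw}
Let $q(x,0)$ have no discrete spectrum and satisfy \eqref{decay} with $\epsilon\ge q_o$, or merely with $\epsilon>\epsilon_*(\xi)$. For $|\xi|>4\sqrt2q_o$, let $k_1<k_2$ be the roots of $4k^2-\xi k+2q_o^2$. If $\xi<-4\sqrt2q_o$, then as $t\to\infty$
\begin{equation}\label{pw}
q(x,t)=e^{2ig_\infty}q_-+O\big(t^{-\frac12}\big),\qquad
g_\infty=-\frac1{2\pi}\int_{-\infty}^{k_1}\frac{\ln(1+|r(s)|^2)}{\lambda(s)}\,ds.
\end{equation}
If $\xi>4\sqrt2q_o$, the same holds with $q_+$ in place of $q_-$ and $\int_{k_2}^\infty$ in place of $-\int_{-\infty}^{k_1}$.
\end{theorem}

\begin{theorem}[Modulated elliptic wave region]\label{t:mew}
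Let $q(x,0)$ be as in Theorem~\ref{t:pw}, let $-4\sqrt2q_o<\xi<0$, and suppose that $r$ has no zero on the closed arc $\tilde B^+$ of Lemma~\ref{l:sign}. Then $q=q_{\mathrm{asymp}}+O(t^{-1/2})$ as $t\to\infty$, where
\begin{gather}\label{mew}
q_{\mathrm{asymp}}(x,t)=\frac{q_o(q_o+\alpha_\im)}{\bar q_-}\,
\frac{\Theta(\frac12)\,\Theta(Z+2v_\infty-\frac12)}{\Theta(2v_\infty-\frac12)\,\Theta(Z-\frac12)}\,
e^{2i(g_\infty-G_\infty t)},\\
\label{Z}
Z=\frac{|\alpha+iq_o|}{2K(m)}\left(2\alpha_\re t-x\right)-X,\qquad
X=\frac{\omega+\arg q_-}{2\pi}+\frac14 .
\end{gather}
The point $\alpha=\alpha_\re+i\alpha_\im$ is given by Lemma~\ref{l:ko}, the real constants $G_\infty$, $\omega$, $g_\infty$ by \eqref{hprop} and \eqref{gmew}, and $m$, $v_\infty$, $\Theta$ by \eqref{periods}--\eqref{abel}. All of these depend on $x$ and $t$ only through $\xi$. For $0<\xi<4\sqrt2q_o$, the same statement applies to the solution $q(-x,t)$, whose limit at $-\infty$ is $q_+$.
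\end{theorem}

\begin{theorem}[Elliptic representation]\label{t:sn}
The leading term \eqref{mew} satisfies
\begin{equation}\label{sn}
|q_{\mathrm{asymp}}(x,t)|^2=(q_o+\alpha_\im)^2-4q_o\alpha_\im\operatorname{sn}^2\big(2K(m)Z,m\big).
\end{equation}
\end{theorem}

These are the three theorems of \cite{bm}. The statements differ from those in the arXiv version of that paper in three respects.
\begin{enumerate}
\item[(i)] That version allows any $\epsilon>0$, although its contours require $r$ to be analytic on a region of definite size. The later literature \cite{blm,zgw} takes $\epsilon=q_o$, which is covered here. Remark~\ref{r:sharp} shows that Theorem~\ref{t:pw} is false for $\epsilon<\epsilon_*(\xi)$.
\item[(ii)] The condition $r\ne0$ on $\tilde B^+$ is tacit in \cite{bm}, where the formula contains $\ln r$ and the proof divides by $r$ along this arc. Some such condition is necessary, since $q\equiv q_o$ meets all the other hypotheses.
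\item[(iii)] The sign of $2\alpha_\re t-x$ in \eqref{Z} is corrected; see Remark~\ref{r:sign}.
\end{enumerate}

Section~\ref{s:ist} collects what we need from the IST, and Section~\ref{s:prelim} sets up the comparison. Theorems~\ref{t:pw}, \ref{t:mew} and \ref{t:sn} are proved in Sections~\ref{s:pw}, \ref{s:mew} and \ref{s:sn}. Section~\ref{s:disc} discusses the hypotheses, and the Appendix contains the maximum principle argument.

\section{Inverse scattering transform with nonzero boundary conditions}\label{s:ist}

With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, the Lax pair of \eqref{nls} is
\begin{equation}\label{lax}
\Psi_x=(ik\sigma_3+Q)\Psi,\quad
\Psi_t=\big({-2ik^2}\sigma_3+i\sigma_3(Q_x-Q^2-q_o^2I)-2kQ\big)\Psi,\quad
Q=\mat0q{-\bar q}0.
\end{equation}
Both coefficient matrices are traceless, and they are anti-Hermitian for real $k$.

Branch cuts are oriented upward. Superscripts $\pm$ denote limits from the left and right, and a function on a cut without a superscript is its limit from the right. We cut $\lambda\sim k$ and $\Lambda=\big(\frac{k-iq_o}{k+iq_o}\big)^{1/4}\sim1$ along $B=i[-q_o,q_o]$, so that $\Lambda^+=i\Lambda^-$. We write $\bar f(k)=\overline{f(\bar k)}$ for scalar functions of $k$, and
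\[
\sU(z)=\mat1z01,\qquad \sL(z)=\mat10z1,\qquad
\cE(p)=\frac12\mat{p+p^{-1}}{p^{-1}-p}{p^{-1}-p}{p+p^{-1}}.
\]
Note that $\det\cE(p)=1$ and $\cE(\pm ip)=\cE(p)(\mp i\sigma_1)$.

\paragraph{Direct problem.}
Let $Q_\pm$ be the limits of $Q$, and put $\mathcal X_\pm=ik\sigma_3+Q_\pm$. The matrix
$\cE_\pm=e^{\frac i2(\arg q_\pm)\sigma_3}\cE(\Lambda)e^{-\frac i2(\arg q_\pm)\sigma_3}$
satisfies $\mathcal X_\pm\cE_\pm=i\lambda\cE_\pm\sigma_3$. Since $\mathcal X_\pm^2=-\lambda^2I$, we have $e^{y\mathcal X_\pm}=O((1+|y|)e^{|y\Im\lambda|})$ uniformly in $k$. By \eqref{decay}, the Neumann series for
\[
j_\pm(x,k)=I+\int_{\pm\infty}^xe^{-y\mathcal X_\pm}\big(Q(y,0)-Q_\pm\big)e^{y\mathcal X_\pm}j_\pm(y,k)\,dy
\]
therefore converges in $\Sigma_\epsilon=\{2|\Im\lambda|<\epsilon\}$. This open set contains $B$ and a strip around $\R$. The matrices $j_\pm(0,k)$ are analytic and unimodular in $\Sigma_\epsilon$, bounded in $\Sigma_{\epsilon'}$ for $\epsilon'<\epsilon$, and unitary on $\R$.

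Let $\Phi(x,t,k)$ solve \eqref{lax} with $\Phi(0,0,k)=I$. It is entire in $k$, unimodular, and unitary for real $k$. The Jost solutions are $\Psi_\pm=\Phi(x,t,k)j_\pm(0,k)\cE_\pm(k)$. Thus
\begin{equation}\label{jost}
\Psi_\pm\cE_\pm^{-1}\ \text{is analytic in }\Sigma_\epsilon,\qquad \Psi_\pm\in SU(2)\ \text{for real }k.
\end{equation}

\paragraph{Scattering matrix.}
Define $a$, $b$ and $r$ by
\[
\Psi_-=\Psi_+\mat a{-\bar b}b{\bar a},\qquad r=-b/\bar a .
\]
Then $a$ and $b$ are analytic in $\Sigma_\epsilon\setminus B$ and bounded at infinity in narrower strips, and $1+|r|^2=|a|^{-2}$ on $\R$. The columns $\Psi_{+1}$, $\Psi_{-2}$ and their determinant $\bar a$ extend analytically to $\C^+\setminus B$ \cite{bk,bim}. From the absence of discrete spectrum we use only that $\bar a\neq0$ in $\overline{\C^+}\setminus B$. The matrix $W=(\Psi_{+1}/\bar a,\Psi_{-2})$ is then analytic in $\C^+\setminus B$, and in $\Sigma_\epsilon$ the scattering relation reads
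\begin{equation}\label{W}
W=\Psi_-\sL(r)=\Psi_+\bar a^{-\sigma_3}\sU(-\bar a\bar b).
\end{equation}

\paragraph{Reconstruction.}
Put $\theta=\lambda(\xi-2k)$ and $M=We^{-it\theta\sigma_3}$. The IST represents the solution as follows: for fixed $(x,t)$ and $k\to\infty$ in $\overline{\C^+}$,
\begin{equation}\label{rec}
\bar a=1+O(1/k),\qquad M=I+O(1/k),\qquad Q=-i\lim_{k\to i\infty}k\,[\sigma_3,M].
\end{equation}
As in \cite{bm}, ``the solution'' means one for which this representation holds. Suppose that $q$ is a classical solution and that $q-q_\pm$ and $q_x$ are integrable and tend to zero at $\pm\infty$, locally uniformly in $t$. Then $\Psi_\pm$ are the Jost solutions at time $t$, and \eqref{rec} is their usual large-$k$ expansion \cite{bk,bim}. If instead $q$ is defined by the Riemann--Hilbert problem, then \eqref{rec} holds by construction, and $\Phi=W(x,t,k)W(0,0,k)^{-1}$ is entire because the jumps of $W$ do not depend on $(x,t)$.

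On $\R$, the columns of $M$ have an inner product of modulus $|r|$, by \eqref{jost} and \eqref{W}. Hence $r=O(1/k)$ there.

\paragraph{Symmetries.}
The solution $q(-x,t)$ has Jost matrices $\sigma_3\Psi_\mp(-x,t,-k)\sigma_3$ and scattering data $\bar a(-k)$, $b(-k)$. This reduces $\xi>0$ to $\xi<0$, with $\epsilon_*(\xi)=\epsilon_*(-\xi)$. Multiplying $q$ by $e^{i\varphi}$ multiplies $r$ by $e^{-i\varphi}$. In the formulas below, this leaves $g_\infty$ and $\omega+\arg q_-$ unchanged. We may therefore assume that $\xi<0$ and $q_-=q_o$.

\section{Long-time asymptotics: preliminaries}\label{s:prelim}

From now on $C$ and $c$ denote positive constants independent of $t$ and $k$. We work in the upper half-plane only. In each region we choose a point $k_o<0$, a small half-disk $\Delta=\{|k-k_o|\le\rho,\ \Im k\ge0\}$, and a model
\begin{equation}\label{P}
P=Ne^{i(th-g)\sigma_3}.
\end{equation}
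Here $N=I+N_1/k+O(k^{-2})$, while $h-\theta$ and $g$ have real limits $G_\infty$ and $g_\infty$ as $k\to i\infty$. We then set $E=YP^{-1}$, where $Y$ is $W$ modified by triangular factors, and apply the following lemma, which is proved in the Appendix.

\begin{lemma}[Error estimate]\label{l:key}
For each large $t$, let $E$ be a bounded, locally Lipschitz $2\times2$ matrix function on $\overline{\C^+}\setminus\{k_o\}$ with a unitary limit $E_\infty$ as $k\to i\infty$. Suppose that:
\begin{enumerate}
\item[(E1)] $E(k)\in SU(2)$ for real $k$;
\item[(E2)] $\|\dbar E\|\le C\|E\|\,w_t$, where $w_t(k)=|k-k_o|^{-1}e^{-ct|k-k_o|^2}+t^{-1}e^{-c|k|}$;
\item[(E3)] in $\Delta$ one has $E=FT$, where $F$ is analytic and $\|T^{\pm1}\|\le C$.
\end{enumerate}
Then $\|E(k)-E_\infty\|\le Ct^{-1/2}|k-k_o|^{-1}$ outside $\Delta$, for all large $t$.
\end{lemma}

Far up the imaginary axis we will have $Y=W$, so that $M=ENe^{i(t(h-\theta)-g)\sigma_3}$ there. By \eqref{rec}, $E_\infty=e^{i(g_\infty-G_\infty t)\sigma_3}$, and the lemma gives
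\begin{equation}\label{final}
q=-2i\lim_{k\to i\infty}kM_{12}=-2i(N_1)_{12}\,e^{2i(g_\infty-G_\infty t)}+O\big(t^{-\frac12}\big).
\end{equation}

\paragraph{Domains and cutoffs.}
In both regions, the curves $\Im h=0$ will divide $\C^+\setminus B$ into a left domain $D_L$, a bounded domain $D_B$ adjacent to the left side of $B$, and a right domain $D_R$, with
\begin{equation}\label{signs}
\Im h>0\ \text{ in }D_L\cup D_B,\qquad \Im h<0\ \text{ in }D_R.
\end{equation}
We define
\begin{equation}\label{epsstar}
\epsilon_*(\xi)=2\max_{\overline{D_B}}|\Im\lambda|,
\end{equation}
so that the hypothesis $\epsilon>\epsilon_*(\xi)$ says exactly that $\overline{D_B}\subset\Sigma_\epsilon$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and a small $\eta>0$. The \emph{cutoff of a set} $e$ is $\chi\big(\operatorname{dist}(k,e)/(\eta\min\{1,|k-k_o|\})\big)$. Its gradient is $O(1/\min\{1,|k-k_o|\})$. We denote by $\chi_L$ the cutoff of $(-\infty,k_o]$, and by $\chi_R$ that of $\overline{D_B}\cup[k_o,\infty)$. For small $\eta$, both are supported in some $\Sigma_{\epsilon'}$ with $\epsilon'<\epsilon$.

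If $Y$ is an analytic matrix times $\sU(z)$, then
\begin{equation}\label{dbar}
\dbar E=E\,N\mat0100N^{-1}e^{2i(th-g)}\,\dbar z .
\end{equation}
For $\sL(z)$, the nilpotent matrix is transposed and the exponential is inverted.

\section{The plane wave region: proof of Theorem \ref{t:pw}}\label{s:pw}

Let $\xi<-4\sqrt2q_o$. We take $h=\theta$, $k_o=k_1$ and $N=\cE_-=\cE(\Lambda)$. Note that $k_1$ and $k_2$ are the critical points of $\theta$, and that both are simple.

\paragraph{The sign structure of $\Im\theta$.}
The second quadrant is parametrized by $k=-q_o\sinh(s-i\phi)$ with $s>0$ and $0<\phi<\pi/2$. There $\lambda=-q_o\cosh(s-i\phi)$ and
\[
\Im\theta=q_o\sin\phi\,\big(2q_o\cosh2s\cos\phi-|\xi|\sinh s\big).
\]
The function $|\xi|\sinh s/(2q_o\cosh2s)$ rises from $0$ to the value $|\xi|/(4\sqrt2q_o)>1$, attained at $\cosh2s=2$, and then falls to $0$. Hence $\Im\theta$ vanishes on two arcs: $\Gamma$ from $iq_o$ to $k_2$, and $\Gamma_\infty$ from $k_1$ to $\infty$. In the first quadrant, the substitution $k=q_o\sinh(s+i\phi)$ shows that $\Im\theta<0$, and the same is true on $i(q_o,\infty)$.

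Let $D_L$ be the domain to the left of $\Gamma_\infty$, $D_B$ the domain between $\Gamma$ and $B$, and $D_R$ the remaining one. Then \eqref{signs} holds. In $D_B$ we have $|\xi|\sinh s\le4q_o\cos\phi$ and $\Im\lambda=q_o\sinh s\sin\phi$. Thus $\epsilon_*(\xi)\le4q_o^2/|\xi|<q_o$.

\paragraph{The model.}
Let
\[
g(k)=\frac{\lambda(k)}{2\pi}\int_{-\infty}^{k_o}\frac{\ln(1+|r(s)|^2)}{\lambda(s)(s-k)}\,ds .
\]
By the Plemelj formulas,
\begin{equation}\label{gprop}
g^++g^-=0\ \text{ on }B,\qquad \Im g=0\ \text{ on }(k_o,\infty),\qquad \Im g=-\ln|a|\ \text{ on }(-\infty,k_o)+i0.
\end{equation}
Near $k_o$, the function $g$ is a real multiple of $\ln(k-k_o)$ plus a bounded term. Near infinity, write $\frac1{s-k}=-\frac1k+\frac s{k(s-k)}$. The function $\ln(1+|r|^2)=-\ln(a\bar a)$ is Lipschitz and integrable on $(-\infty,k_o]$. So $g$ is bounded at infinity, and it tends to the constant $g_\infty$ of \eqref{pw} as $k\to i\infty$. In particular, \emph{$\Im g$ is bounded}.

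\paragraph{The comparison.}
Let $E=YP^{-1}$, where
\begin{equation}\label{Ypw}
Y=W\sU(\chi_L\bar a\bar b)\ \text{ in }D_L,\qquad Y=\Psi_-\ \text{ in }D_B,\qquad Y=W\sL(-\chi_Rr)\ \text{ in }D_R .
\end{equation}
We check the hypotheses of Lemma~\ref{l:key}.

\emph{Regularity.} Away from $k_o$, we have $Y=W$ near $\Gamma_\infty$. By \eqref{W}, $Y=\Psi_-$ near $\overline{D_B}\cup(k_o,\infty)$, and $Y=\Psi_+\bar a^{-\sigma_3}$ near $(-\infty,k_o)$. Across $B$ the function $th-g$ changes sign, so $P$ has the same jump $-i\sigma_1$ as $\cE_-$. Thus $P\cE_-^{-1}$ has no jump there. It is $O(|k-iq_o|^{-1/2})$ at $iq_o$, and hence analytic. By \eqref{jost}, $E$ is analytic near $B$.

It follows that $E$ is locally Lipschitz away from $k_o$. For fixed $t$ it is bounded at infinity, because by \eqref{signs} the matrix $Ye^{-it\theta\sigma_3}$ is $M$ times a bounded triangular matrix. Boundedness near $k_o$ follows from (E3).

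\emph{Condition} (E1). On $\R$ we have $N\in SU(2)$, and $h$ is real. On $(k_o,\infty)$, both $Y=\Psi_-$ and $P$ lie in $SU(2)$. On $(-\infty,k_o)$, we have $E=\Psi_+(\bar a\,e^{i(th-g)})^{-\sigma_3}N^{-1}$, and $|\bar a\,e^{-ig}|=1$ by \eqref{gprop}.

\emph{Condition} (E2). The gradients of the cutoffs are supported away from $B$, in a set that consists of three parts:
\begin{itemize}
\item near $k_o$, sectors that avoid the directions in which $\Im h=0$, where $|\Im h|\ge c|k-k_o|^2$;
\item near infinity, the band $\eta\le\Im k\le2\eta$, where $|\Im h|\ge c|k|$ because $h=-2k^2+\xi k+O(1)$;
\item a compact set on which $\Im h\ne0$.
\end{itemize}
On this set $N^{\pm1}$, $e^{\pm ig}$ and the coefficients of the cutoffs are bounded. Now \eqref{dbar} and \eqref{signs} give (E2).

\emph{Condition} (E3). In $\Delta$, take $F=M$. Then $T$ is $\sU(\chi_L\bar a\bar b\,e^{2ith})\,e^{ig\sigma_3}N^{-1}$ in $D_L$, and $\sL(-\chi_Rre^{-2ith})\,e^{ig\sigma_3}N^{-1}$ in $D_R$. It is unimodular, and it is bounded by \eqref{signs}.

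Since $G_\infty=0$ and $-2i(N_1)_{12}=q_o$, formula \eqref{final} is \eqref{pw}. This proves Theorem~\ref{t:pw}. \qed

\section{The modulated elliptic wave region: proof of Theorem \ref{t:mew}}\label{s:mew}

Let $-4\sqrt2q_o<\xi<0$. We first construct $h$, $g$ and $N$, and then repeat the comparison.

\paragraph{The definition of $h$.}
For $\xi/4<k_o<0$, put
\begin{equation}\label{alpha}
\alpha_\re=\xi/4-k_o,\qquad \alpha_\im=\sqrt{q_o^2-2k_o\alpha_\re}.
\end{equation}
The radicand is at least $q_o^2-\xi^2/32>0$. Let $R=[(k-\alpha)(k-\bar\alpha)]^{1/2}\sim k$, cut for now along the segment $\tilde B=[\bar\alpha,\alpha]$, and set
\[
\gamma=\lambda R,\qquad h'=-4(k-k_o)R/\lambda .
\]
The relations \eqref{alpha} say that $h'=-4k+\xi+O(k^{-2})$ at infinity. The same expansion holds for $\theta'$.

\begin{lemma}\label{l:ko}
There is exactly one $k_o\in(\xi/4,0)$ for which $\int_Bh'\,dk=0$.
\end{lemma}

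\begin{proof}
The integral is $-8i$ times
\[
\int_0^{q_o}\frac{\Re[(iy-k_o)R(iy)]}{\sqrt{q_o^2-y^2}}\,dy ,
\]
and $0<\arg R(iy)<\pi/2$ for $y>0$. As $k_o\to\xi/4$ we have $R\to\lambda$, so this quantity tends to $-q_o\xi/4>0$. At $k_o=0$ it is negative. Differentiating with the help of \eqref{alpha} gives $\partial_{k_o}[(k-k_o)R]=-|\alpha-k_o|^2/R$, so the quantity is strictly decreasing.
\end{proof}

With this $k_o$, the function $h=\int_{iq_o}^kh'\,dk$ is single-valued off $B\cup\tilde B$ and vanishes at $\pm iq_o$. Therefore $\bar h=h$, and
\begin{equation}\label{hprop}
h^++h^-=0\ \text{ on }B,\qquad h^++h^-=\Omega\ \text{ on }\tilde B,\qquad G_\infty=\lim_{k\to\infty}(h-\theta)\in\R .
\end{equation}
Here $\Omega=2h(\alpha)=2h(\bar\alpha)$, so $\Omega$ is real. In particular, $|\Im h|$ is continuous in $\C$.

\paragraph{The sign structure of $\Im h$.}

\begin{lemma}\label{l:sign}
The zero set of $|\Im h|$ in $\C^+$ consists of three arcs $\tilde B^+$, $\Gamma$ and $\Gamma_\infty$, which join $\alpha$ to $k_o$, $iq_o$ and $\infty$, respectively. They run in the open second quadrant and meet only at $\alpha$.
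\end{lemma}

\begin{proof}
Up to sign and a real constant, $h$ behaves like a nonzero multiple of $(k-\alpha)^{3/2}$, $(k-iq_o)^{1/2}$, $(k-k_o)^2$ and $k^2$ at the four points named. Elsewhere its local branches have nonzero derivative, and they are real on $\R$. So the zero set in $\C^+$ is a smooth curve, except that three arcs issue from $\alpha$ and one arc ends at each of $k_o$, $iq_o$ and $\infty$. It contains no loop, by the maximum principle, since $|\Im h|$ is harmonic where it is positive. The three arcs from $\alpha$ must therefore end at the other three points, and there is nothing else.

Since $k_o$, $\alpha$ and $\bar\alpha$ lie in the left half-plane, $\beta(y)=\arg[(iy-k_o)R(iy)]$ increases from $0$ to $\pi$ for $y>0$. The derivative of $\Im h(iy+0)$ is a negative multiple of $\cos\beta$ for $y<q_o$, and of $\sin\beta$ for $y>q_o$. As $\Im h$ vanishes at $y=0$ and $y=q_o$, it is negative for every other $y>0$. Thus no arc crosses the imaginary axis.
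\end{proof}

Let $D_B$ be the domain enclosed by $\tilde B^+$, $\Gamma$, $B$ and $[k_o,0]$. Let $D_L$ be the domain to the left of $\tilde B^+\cup\Gamma_\infty$, and $D_R$ the remaining one. The next lemma serves only to show that $\epsilon=q_o$ is always sufficient.

\begin{lemma}\label{l:eps}
We have $\epsilon_*(\xi)<q_o$.
\end{lemma}

\begin{proof}
Rescale so that $q_o=1$. The integral of $h'$ along the right side of the segment $[\bar\alpha,\alpha]$ vanishes, and $R>0$ there. So $(k-k_o)/\lambda$ is imaginary at some point of the segment. The set where $(k-k_o)^2/(k^2+1)\le0$ is the circular arc from $-i$ through $k_o$ to $i$, and so the segment meets this arc. Hence $\alpha_\re\ge k_o$, and $|\alpha|^2=1+\alpha_\re(\alpha_\re-2k_o)<1$. The circular arc thus enters the open unit disk, which gives $|k_o|<1$.

For $k=e^{i\phi}$ we have $\frac d{d\phi}\Im h=\Re(kh')$ and
\[
(kh')^2=8\,k(k-k_o)^2(k-\alpha)(k-\bar\alpha)/\cos\phi .
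\]
The quintic has all its zeros in the disk, so its argument increases from $0$ to $5\pi$ for $0\le\phi\le\pi$. For $\pi/2<\phi<\pi$, the equation $\Re(kh')=0$ requires the quintic to be positive, which happens at most twice. Since $\Im h$ vanishes at both ends of this quarter circle, Rolle's theorem allows at most one zero in between. That zero belongs to $\Gamma_\infty$. So $\overline{D_B}\setminus\{i\}$ lies in the open disk.

Finally, $\Im\lambda$ vanishes on $B$, and $(\Im\lambda)^2=|\cos\phi|-\cos^2\phi\le\frac14$ on the circle. Hence $|\Im\lambda|<\frac12$ in the open disk.
\end{proof}

We now move the cut $\tilde B$ onto the union of $\tilde B^+$ and its mirror image $\tilde B^-$. This preserves \eqref{hprop}. We saw that $\Im h<0$ on the right side of the imaginary axis, hence in $D_R$. Since $\Im h$ changes sign across $\Gamma$ and $\Gamma_\infty$, we obtain \eqref{signs}.

\paragraph{The function $g$.}
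Choose a branch of $\ln r$ on $\tilde B^+$, and let $\ln\bar r$ be its reflection. Define a measure $\mu$ by
\[
\gamma(s)\,\frac{d\mu}{ds}=
\begin{cases}
\ln(1+|r|^2),&s\in(-\infty,k_o),\\
i\omega-\ln r,&s\in\tilde B^+,\\
i\omega+\ln\bar r,&s\in\tilde B^-.
\end{cases}
\]
For real $\omega$, this measure is symmetric under complex conjugation. Moreover $\int_{\tilde B}ds/\gamma=-\int_Bds/\gamma$ is imaginary and nonzero. We may therefore define real constants $\omega$, $g_\infty$ and a function $g=\bar g$ by
\begin{equation}\label{gmew}
\int d\mu=0,\qquad g_\infty=-\frac1{2\pi}\int s\,d\mu(s),\qquad g(k)=\frac{\gamma(k)}{2\pi}\int\frac{d\mu(s)}{s-k}.
\end{equation}
The Plemelj formulas give \eqref{gprop} again, together with
\begin{equation}\label{gjump}
g^++g^-=\omega+i\ln r\quad\text{on }\tilde B^+ .
\end{equation}
The function $g$ is bounded at $\alpha$. Adding the three endpoint contributions at $k_o$ gives
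\[
g=\pm\tfrac1{2\pi}\ln\big(1+|r(k_o)|^{-2}\big)\ln(k-k_o)+O(1)
\]
on the two sides of $\tilde B$. At infinity we use $\frac1{s-k}=-\frac1k-\frac s{k^2}+\frac{s^2}{k^2(s-k)}$. As before, $\Im g$ is bounded, and $g\to g_\infty$ as $k\to i\infty$.

\paragraph{The Abel map.}
Let $m=2\sqrt{q_o\alpha_\im}/|\alpha+iq_o|$. Let $K=K(m)$ and $K'=K(\sqrt{1-m^2})$ be the complete elliptic integrals of the first kind. Legendre's reduction \cite{byf} gives
\begin{equation}\label{periods}
\int_B\frac{dk}\gamma=\frac{2iK}{|\alpha+iq_o|},\qquad \int_\R\frac{dk}{|\gamma|}=\frac{4K'}{|\alpha+iq_o|}.
\end{equation}
Set
\begin{equation}\label{abel}
v(k)=\frac{|\alpha+iq_o|}{4iK}\int_{iq_o}^k\frac{ds}{\gamma(s)},\quad v_\infty=v(\infty),\quad
\tau=\frac{iK'}K,\quad \Theta(u)=\sum_{n\in\mathbb Z}e^{2\pi inu+i\pi n^2\tau}.
\end{equation}
The map $v$ identifies the Riemann surface of $\gamma$ with $\C/(\mathbb Z+\tau\mathbb Z)$, and the exchange of sheets becomes $u\mapsto-u$. On the cut plane, $v$ is single-valued modulo $1$. Collapsing the second integral in \eqref{periods} onto $\Gamma$ shows that it equals $-2\int_\alpha^{iq_o}dk/\gamma$. Thus, modulo $1$,
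\[
v(-iq_o)\equiv\tfrac12,\qquad v(\alpha)\equiv-\tfrac\tau2,\qquad v^++v^-\equiv0\ \text{ on }B,\qquad v^++v^-\equiv-\tau\ \text{ on }\tilde B.
\]
By reflection symmetry $v_\infty+\overline{v_\infty}\equiv\frac12$, so $2v_\infty-\frac12$ is imaginary modulo $1$. Recall that $\Theta$ is even and $1$-periodic, that $\Theta(u+\tau)=e^{-2\pi iu-i\pi\tau}\Theta(u)$, and that its only zero on the torus is the simple zero $\frac{1+\tau}2$. In particular, $\Theta$ does not vanish on $\R$ or at $2v_\infty-\frac12$.

The function $h/\gamma=-2+(\xi-2\alpha_\re)/k+O(k^{-2})$ has no jump on $B$. Integrating it around $\tilde B$ gives $2\pi i(\xi-2\alpha_\re)=\Omega\int_{\tilde B}dk/\gamma$. Hence
\begin{equation}\label{Omega}
\Omega=\frac{\pi|\alpha+iq_o|}{K}\,(2\alpha_\re-\xi),\qquad 2\pi Z=\Omega t-\omega-\frac\pi2 .
\end{equation}

\paragraph{The model.}
We seek $N$ analytic off $B\cup\tilde B$, equal to $I$ at infinity, with at most inverse fourth root singularities at the branch points, and such that
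\begin{equation}\label{Njump}
N^+=N^-(-i\sigma_1)\ \text{ on }B,\qquad N^+=N^-\mat0{-ie^{2\pi iZ}}{-ie^{-2\pi iZ}}0\ \text{ on }\tilde B.
\end{equation}
By Liouville's theorem, such a matrix is unimodular and unique.

Let $p=\Lambda\cdot\big(\frac{k-\alpha}{k-\bar\alpha}\big)^{1/4}\sim1$, so that $p^+=ip^-$ on both cuts. Then $p^2=(k-iq_o)(k-\alpha)/\gamma=f(v)$, where $f$ is an odd elliptic function with simple zeros at $0,\frac\tau2$ and simple poles at $\frac12,\frac{1+\tau}2$. These sets are invariant under translation by $\frac\tau2$, so $f(u+\frac\tau2)=\pm f(u)$. The plus sign would give an elliptic function of order one, which is impossible. Since $f(v_\infty)=1$, it follows that $1+f$ vanishes at $v_\infty+\frac\tau2$. Consequently
\[
\mathcal F(u)=\frac{1+f(u)}2\;\frac{\Theta(\frac12)\,\Theta(u-v_\infty+\frac12-Z)}{\Theta(\frac12-Z)\,\Theta(u-v_\infty+\frac12)}
\]
has no poles other than those of $f$. It satisfies $\mathcal F(v_\infty)=1$, $\mathcal F(u+1)=\mathcal F(u)$ and $\mathcal F(u+\tau)=e^{2\pi iZ}\mathcal F(u)$.

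These relations show that $N_{11}=\mathcal F(v)/p$ and $N_{12}=\mathcal F(-v)/p$ form a row with the jumps \eqref{Njump} and admissible singularities. By reflection, so do $N_{21}=-\bar N_{12}$ and $N_{22}=\bar N_{11}$. The resulting matrix $N$ lies in $SU(2)$ on $\R$. It is continuous and periodic in $Z$, and is therefore bounded uniformly in $t$ away from the branch points. Since $1-p^2=i(q_o+\alpha_\im)/k+O(k^{-2})$, we have $N\to I$ and
\begin{equation}\label{QZ}
\mathcal Q(Z):=-2i(N_1)_{12}=(q_o+\alpha_\im)\,\frac{\Theta(\frac12)\,\Theta(Z+2v_\infty-\frac12)}{\Theta(2v_\infty-\frac12)\,\Theta(Z-\frac12)} .
\end{equation}
By \eqref{hprop}, \eqref{gjump} and \eqref{Omega}, the model \eqref{P} has the jump $-i\sigma_1$ on $B$, and on $\tilde B^+$ it satisfies
\begin{equation}\label{V}
P^+=P^-V,\qquad V=\mat0{-1/r}r0=\sU(-1/r)\sL(r)\sU(-1/r).
\end{equation}

\paragraph{The comparison away from $\alpha$.}
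Take $\rho$ small, and then $\eta$ much smaller. Let $\chi_0$ be the cutoff of $\tilde B^+$. The function $r$ is analytic and nonzero on the support of $\chi_0$, in $\Delta$, and in the disk $|k-\alpha|\le2\rho$. For $|k-\alpha|\ge\rho$, let $E^{\mathrm{out}}=YP^{-1}$, where
\begin{equation}\label{Ymew}
Y=\begin{cases}
W\sU(\chi_L\bar a\bar b-\chi_0/r)&\text{in }D_L,\\
\Psi_-\sU(\chi_0/r)&\text{in }D_B,\\
W\sL(-\chi_Rr)&\text{in }D_R.
\end{cases}
\end{equation}
This differs from \eqref{Ypw} only by the terms in $\chi_0$. By \eqref{W} and \eqref{V}, $Y^+=Y^-V$ on $\tilde B^+$, so $E^{\mathrm{out}}$ has no jump there. The new factors are upper triangular and occur where $\Im h>0$. The proofs of regularity, (E1) and (E2) in Section~\ref{s:pw} used only \eqref{signs}, \eqref{gprop}, the form of $h$ at $k_o$ and $\infty$, and properties of $N$ and $g$ that we have just checked. They therefore apply to $E^{\mathrm{out}}$.

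For (E3), note that $\Delta$ meets only $D_L$ and $D_B$. Let $\tilde h$ be the analytic function in $\Delta$ that equals $h$ in $D_L$ and $\Omega-h$ in $D_B$. Put $F=W\sU(-1/r)e^{-it\tilde h\sigma_3}$. Then
\[
Ye^{-ith\sigma_3}=F\,\sU(ze^{2ith})\ \text{ in }D_L,\qquad
Ye^{-ith\sigma_3}=F\,e^{i\Omega t\sigma_3}V^{-1}\sU(ze^{2ith})\ \text{ in }D_B,
\]
where $z=\chi_L\bar a\bar b+(1-\chi_0)/r$ in $D_L$ and $z=(\chi_0-1)/r$ in $D_B$. The factors to the right of $F$ are bounded and unimodular, and so is $e^{ig\sigma_3}N^{-1}$. This proves (E3).

\paragraph{The comparison near $\alpha$.}
For $|k-\alpha|\le2\rho$, the equation $\frac23\zeta^{3/2}=it(h-\Omega/2)$ defines a conformal coordinate $\zeta$ that is negative on $\tilde B^+$. The domains $D_B$, $D_R$ and $D_L$ correspond to $\arg\zeta$ in $(-\pi,-\frac\pi3)$, $(-\frac\pi3,\frac\pi3)$ and $(\frac\pi3,\pi)$. Let
\[
y_0=\operatorname{Ai}(\zeta),\qquad y_\pm=\mp e^{\mp2\pi i/3}\operatorname{Ai}(e^{\mp2\pi i/3}\zeta),\qquad \by_j=2\sqrt\pi\,(y_j,y_j')^T,
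\]
so that $\by_+=\by_-+\by_0$. Put
\[
A=(\by_-,\by_0),\qquad A_0=\zeta^{-\sigma_3/4}\mat i1i{-1}e^{\frac23\zeta^{3/2}\sigma_3}.
\]
By the expansions of $\operatorname{Ai}$ and $\operatorname{Ai}'$ \cite[\S9.7]{dlmf}, the following hold for $|\arg\zeta|\le\pi$, uniformly in closed subsectors, with relative error $O(\zeta^{-3/2})$ in each entry.
\begin{itemize}
\item The first column of $A_0$ approximates $\by_+$ for $\arg\zeta>-\frac\pi3$, and $\by_-$ for $\arg\zeta<\frac\pi3$.
\item The second column approximates $\by_0$ for $|\arg\zeta|<\pi$, $-\by_-$ for $\arg\zeta>\frac\pi3$, and $\by_+$ for $\arg\zeta<-\frac\pi3$.
\end{itemize}

Both $A_0$ and $Pr^{-\sigma_3/2}$ have the jump $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $\tilde B^+$. Hence $H=Pr^{-\sigma_3/2}A_0^{-1}$, which is $O(|k-\alpha|^{-1/2})$, is analytic in the disk. Since $A$ and $H$ have constant nonzero determinants,
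\[
E^{\mathrm{in}}=\Psi_-r^{-\sigma_3/2}A^{-1}H^{-1}
\]
is analytic there as well.

On the annulus $\rho\le|k-\alpha|\le2\rho$, formulas \eqref{W} and \eqref{Ymew} give $Y=\Psi_-r^{-\sigma_3/2}T_\alpha r^{\sigma_3/2}$. Here $T_\alpha$ equals $\sL(1)\sU(-\chi_0)$ in $D_L$, $\sU(\chi_0)$ in $D_B$, and $\sL(1-\chi_R)$ in $D_R$. In these three domains, $AT_\alpha$ is respectively
\[
\big(\by_+,\,(1-\chi_0)\by_0-\chi_0\by_-\big),\qquad
\big(\by_-,\,(1-\chi_0)\by_0+\chi_0\by_+\big),\qquad
\big(\chi_R\by_-+(1-\chi_R)\by_+,\,\by_0\big).
\]
Each vector occurs only in a closed subsector in which the corresponding column of $A_0$ approximates it. Since $|\zeta|^{3/2}\ge ct$ on the annulus, we get $e^{\frac23\zeta^{3/2}\sigma_3}A_0^{-1}AT_\alpha e^{-\frac23\zeta^{3/2}\sigma_3}=I+O(1/t)$. Moreover, $HA_0e^{-\frac23\zeta^{3/2}\sigma_3}=Ne^{i(\Omega t/2-g)\sigma_3}r^{-\sigma_3/2}$ is bounded and unimodular there. Therefore
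\[
E^{\mathrm{out}}=E^{\mathrm{in}}\,(HA_0)(A_0^{-1}AT_\alpha)(HA_0)^{-1}=E^{\mathrm{in}}\big(I+O(1/t)\big).
\]

Finally, let $E=\chi_\alpha E^{\mathrm{in}}+(1-\chi_\alpha)E^{\mathrm{out}}$, where $\chi_\alpha=\chi(|k-\alpha|/\rho)$. The gluing adds a term $O(\|E\|/t)$ to $\dbar E$, supported on the annulus, which (E2) allows. Lemma~\ref{l:key} now applies, and \eqref{final} and \eqref{QZ} give \eqref{mew}. This proves Theorem~\ref{t:mew}. \qed

\begin{remark}\label{r:sign}
Our constants are those of \cite{bm}. Indeed, if $\delta$ and $g_{\mathrm{BM}}$ are the two scalar functions used there, then $g_{\mathrm{BM}}+i\ln\delta$ has the same jumps as $g$ and is bounded at infinity, and so equals $g$. Written in terms of $\Omega$, the formula obtained in \cite{bm} agrees with \eqref{mew}. In the arXiv version, however, $\Omega$ is then evaluated with the sign opposite to \eqref{Omega}. As a check, at the edge $\xi=-4\sqrt2q_o$ we have $h=\theta$ and $\alpha=-q_o/\sqrt2$. Then $\Omega=2\theta(\alpha)=6\sqrt3\,q_o^2$, in agreement with \eqref{Omega}.
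\end{remark}

\section{Representation via elliptic functions: proof of Theorem \ref{t:sn}}\label{s:sn}

We have $|q_{\mathrm{asymp}}|=|\mathcal Q(Z)|$. Since $\nu=2v_\infty-\frac12$ is imaginary modulo $1$, formula \eqref{QZ} shows that for real $Z$
\[
|\mathcal Q(Z)|^2=\mathrm{const}\cdot\frac{\Theta(Z+\nu)\,\Theta(Z-\nu)}{\Theta(Z-\frac12)^2}.
\]
The right-hand side is an elliptic function with periods $1$ and $\tau$, whose only pole is at most double and lies at $\tau/2$. It therefore has the form $c_1+c_2\operatorname{sn}^2(2KZ,m)$, and two values determine $c_1$ and $c_2$.

At $Z=0$, formula \eqref{QZ} gives $\mathcal Q=q_o+\alpha_\im$. At $Z=\frac12$, the jump \eqref{Njump} on $\tilde B$ is $i\sigma_1$. By uniqueness, $N=\cE\big(\Lambda\cdot(\frac{k-\alpha}{k-\bar\alpha})^{-1/4}\big)$ in this case, which gives $\mathcal Q=q_o-\alpha_\im$. Since $\operatorname{sn}0=0$ and $\operatorname{sn}K=1$, we find $c_1=(q_o+\alpha_\im)^2$ and $c_2=-4q_o\alpha_\im$. This proves Theorem~\ref{t:sn}. \qed

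\section{Discussion and concluding remarks}\label{s:disc}

The same lemma handles both regions because it asks so little at the stationary point: unitarity on the axis, and an analytic matrix equal to $E$ up to a bounded factor. The price is that it does not identify the coefficient of $t^{-1/2}$, for which the parabolic cylinder model is still needed. As in \cite{bm}, nothing is asserted on the rays $\xi=0$ and $\xi=\pm4\sqrt2q_o$, or when $r$ vanishes on $\tilde B^+$.

We close by showing that the threshold in Theorem~\ref{t:pw} cannot be lowered.

\begin{remark}\label{r:sharp}
Fix $\xi<-4\sqrt2q_o$ and $\epsilon<\epsilon_*(\xi)$. Let $q$ be a solution without discrete spectrum whose initial perturbation has compact support and for which $r\not\equiv0$; see \cite{bf} for such data. The maximum in \eqref{epsstar} is attained on $\Gamma$, so we can pick $\kappa\in\Gamma$ with $2\Im\lambda(\kappa)>\epsilon$ and $r(\kappa)\neq0$. Let $\Pi(x,t)$ be the orthogonal projection onto $\Psi_{+1}(x,t,\kappa)$. The Darboux matrix $I+\frac{\bar\kappa-\kappa}{k-\bar\kappa}\Pi$ produces a new solution
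\[
\hat q=q-4(\Im\kappa)\,\Pi_{12}.
\]

At $t=0$, as $x\to\pm\infty$, the matrix $\Pi$ tends to the projection onto the first column of $\cE_\pm(\kappa)$, with error $O(e^{-2|x|\Im\lambda(\kappa)})$. Hence $\hat q$ satisfies \eqref{decay}, with limits of modulus $q_o$. The two ends differ only by a phase rotation, so both Jost matrices are renormalized by the same diagonal factor. Thus $a$ is unchanged, and $\hat q$ has no discrete spectrum.

On the ray $x=\xi t$, however, \eqref{W}, \eqref{Ypw} and Lemma~\ref{l:key} give, at $k=\kappa$,
\[
\Psi_{+1}=\bar a\,\big(E_\infty+O(t^{-1/2})\big)\,\cE_-\,e^{i(t\theta-g)\sigma_3}\,(1,r)^T .
\]
Here $\theta(\kappa)$ is real and nonzero. So the line spanned by $\Psi_{+1}$ approaches a periodic motion around a circle in $\C P^1$. The map taking a line to $\Pi_{12}$ is at most two-to-one. Hence $\hat q(\xi t,t)$ has no limit, and \eqref{pw} fails for $\hat q$.
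\end{remark}

\section*{Appendix: estimation of the error}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Extend $E$ to the lower half-plane by $E(\bar k)=\sigma_2\overline{E(k)}\sigma_2$. By (E1), the extension is locally Lipschitz in $\C\setminus\{k_o\}$, and it still satisfies (E2). Let $\mathcal M=\sup\|E\|$, which is finite for each $t$, and put
\[
\mathcal C(k)=\frac1\pi\iint_\C\frac{\dbar E(s)}{k-s}\,dA(s).
\]
In polar coordinates about $k_o$ one sees that $\iint w_t\,dA=O(t^{-1/2})$. For $|s-k_o|\ge\rho/2$ we have $w_t(s)\le Ct^{-1}e^{-c|s|}$, with a smaller $c$. Splitting the integral at $|k-s|=\frac12|k-k_o|$ therefore gives
\[
\|\mathcal C(k)\|\le C\mathcal M\,t^{-\frac12}\,|k-k_o|^{-1}\qquad\text{for }|k-k_o|\ge\rho. \tag{A.1}
\]
The difference $E-\mathcal C$ is analytic off $k_o$, grows at most logarithmically at $k_o$, and is bounded at infinity. It is thus constant, and $E=E_\infty+\mathcal C$. In particular,
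\[
\|E(k)\|\le1+C\mathcal M\,t^{-\frac12}\qquad\text{for }|k-k_o|\ge\rho .
\]
By (E1), the same inequality holds on the diameter of $\Delta$. By (E3), $\|F\|\le C(1+\mathcal Mt^{-1/2})$ on the whole boundary of $\Delta$. The maximum principle extends this bound to the interior, and (E3) transfers it back to $E$. Altogether,
\[
\mathcal M\le C\big(1+\mathcal M\,t^{-\frac12}\big).
\]
Hence $\mathcal M\le2C$ for large $t$, and (A.1) is the desired estimate.
\end{proof}

\end{document}
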